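# A short proof of block path solidity, and of the full Solidity Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cherlin and Shelah proved that if the tree of blocks of a finite connected graph $C$ is a path, and there is a countable weakly universal $C$-free graph, then every block of $C$ is complete. We give a short, self-contained proof. It makes no use of the shape of the tree of blocks, so it proves their Solidity Conjecture for all finite connected graphs.

## 1. Introduction

All graphs are simple, and finite or countably infinite. An *embedding* is an injective map on vertices that takes edges to edges. A graph is *$C$-free* if $C$ does not embed in it. A countable $C$-free graph is *universal* if every countable $C$-free graph embeds in it. This is weak universality. Strong universality, which asks for induced embeddings, implies it, so the theorem below covers both notions.

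### Previous results

Füredi and Komjáth [3] proved that there is no universal $B$-free graph when $B$ is finite, 2-connected and not complete. More generally, they showed that if there is a universal $C$-free graph, then any block of $C$ that embeds in no other block is complete.

The *Solidity Conjecture* of Cherlin and Shelah [1, Conjecture 1] asserts that all blocks of $C$ must be complete. The main theorem of [2] proves this for *block paths*, the connected graphs whose tree of blocks is a path. I know of no other proof of that theorem, and of no earlier proof of the conjecture.

### What is new

**Theorem.** *Let $C$ be a finite connected graph. If there is a universal $C$-free graph, then every block of $C$ is complete.*

The main theorem of [2] is the special case in which $C$ is a block path.

The proof in [2] quotes the Füredi–Komjáth theorem for one block and carries out a further hypergraph construction for two blocks. It then analyses a minimal counterexample by corner pruning. It finishes with symmetric local pruning, which needs a delicate case analysis of embeddings.

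We replace all of this, apart from the Füredi–Komjáth theorem, by two short reductions. Given a 2-connected block $B$ of $C$, we define a graph $F$ with $B\subseteq F\subseteq C$ and prove

$$\text{universal $C$-free graph}\ \Longrightarrow\ \text{universal $F$-free graph}\ \Longrightarrow\ \text{universal $B$-free graph}.$$

Each reduction is applied once. There is no induction on $C$, no separate two-block case, and no case analysis of embeddings. For completeness, Section 5 also gives a short proof of the Füredi–Komjáth theorem, so only elementary facts about blocks are assumed.

### Borrowed ideas

Attaching infinitely many rooted graphs at each vertex, and then restricting to the vertices that carry them, is the pruning device of [1, §2]. Adding one dominating vertex and taking a disjoint union of neighbourhoods appears in [2, §3]. Attaching a clique at every vertex appears in [2, §1]. The disjointness of cliques used in Lemma 2 is familiar for copies of $K_4$ in bowtie-free graphs (see [4]). The construction in Section 5 is a form of the hypergraph construction of [3].

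The new ingredients are the choice of $F$, a dominating clique whose order is determined by a minimum transversal of the copies of $F$, and the reduction by cliques of order exactly $|F|-1$.

## 2. Notation and the graph $F$

We write $|G|$ for the number of vertices of $G$. A *$t$-clique* is a set of $t$ pairwise adjacent vertices. A 2-connected graph has at least three vertices, and a block that is not 2-connected is an edge or a single vertex.

To *attach* a rooted graph at a vertex $v$ is to add a new disjoint copy of it and identify its root with $v$. We use two standard facts.

**(a)** If rooted graphs are attached at vertices of $H$, then every 2-connected subgraph of the result lies in $H$ or in one attached graph.

**(b)** Let $A$ be a connected union of blocks of a finite connected graph $D$. Then each component of $D-E(A)$ contains exactly one vertex of $A$. We call the component containing $x\in V(A)$ the *branch of $D$ at $x$, relative to $A$*.

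Fact (a) holds because each root separates the rest of its attached graph from everything else. In (b), each component meets $A$ because $D$ is connected. If a component met $A$ twice, some cycle would have edges both in $A$ and outside $A$, whereas every cycle lies in a single block.

**The graph $F$.** Fix a finite connected graph $C$ and a 2-connected block $B$ of $C$. Call a finite graph *heavy* if it is 2-connected and contains a copy of $B$. Take the union of all heavy blocks of $C$, and let $F$ be the component of this union that contains $B$.

Thus $F$ is connected, all its blocks are heavy, and $B$ is one of them.

## 3. From $C$ to $F$

**Lemma 1.** *If there is a universal $C$-free graph, then there is a universal $F$-free graph.*

*Proof.* Choose a smallest set $X\subseteq V(C)\setminus V(F)$ such that $C-V(F)-X$ is $F$-free, and put $t=|X|$. Then

$$\text{deleting at most $t$ vertices from $C$ always leaves a copy of $F$.}\tag{1}$$

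Indeed, if $C-Y$ is $F$-free, then $Y$ contains at least one vertex of $F$, and by the choice of $X$ it contains at least $t$ vertices outside $F$.

For $x\in V(F)$, let $P_x$ be the branch of $C$ at $x$, relative to $F$, with the vertices of $X$ deleted. Its root is $x$, and it need not be connected. So $C-X$ is $F$ with $P_x$ attached at each $x$. These rooted graphs have two properties.

- The graph $P_x-x$ is $F$-free, since it lies in $C-V(F)-X$.
- No heavy subgraph of $P_x$ contains $x$. Such a subgraph would lie in a heavy block of $C$ that meets $F$, and hence would lie in $F$. But $P_x$ contains no edge of $F$.

*Making $C$-free graphs.* Let $H$ be $F$-free. Form $H^+$ by attaching infinitely many copies of every $P_x$ at every vertex of $H$.

By (a) and the second property, every heavy subgraph of $H^+$ lies in $H$ or in one of the added copies of some $P_x-x$. These pieces are pairwise vertex-disjoint. Since $F$ is a connected union of heavy graphs, a copy of $F$ in $H^+$ would lie in a single piece. Every piece is $F$-free, so $H^+$ is $F$-free.

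Form $\widehat H$ by adding a new $t$-clique and joining all its vertices to all vertices of $H^+$. By (1), $\widehat H$ is $C$-free.

*The universal graph.* Let $U$ be a universal $C$-free graph. For each $t$-clique $Q$ of $U$, let $N_Q$ be the subgraph induced on the vertices outside $Q$ that are adjacent to every vertex of $Q$. If $t=0$, then $Q=\varnothing$ and $N_Q=U$.

Let $U_Q$ be the subgraph induced on the vertices $u$ of $N_Q$ with the following property:

> For every $x\in V(F)$ and every finite $Z\subseteq V(U)\setminus\{u\}$, there is an embedding of $P_x$ in $N_Q-Z$ that takes $x$ to $u$.

Suppose that $F$ embeds in $U_Q$. Using this property, extend the embedding to the graphs $P_x$ one at a time, each time letting $Z$ consist of all vertices used so far except the image of $x$. This embeds $C-X$ in $N_Q$. Mapping $X$ bijectively onto $Q$ then embeds $C$ in $U$, a contradiction.

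So each $U_Q$ is $F$-free. There are countably many choices of $Q$, and $F$ is connected. Hence the disjoint union of the graphs $U_Q$ is countable and $F$-free.

Finally, let $H$ be $F$-free. Embed $\widehat H$ in $U$, and let $Q$ be the image of the added clique. Then $H^+$ goes into $N_Q$. Moreover $H$ goes into $U_Q$, because a finite set that avoids a vertex of $H$ meets only finitely many of the graphs attached there. So the disjoint union is universal. ∎

## 4. From $F$ to $B$

**Lemma 2.** *If there is a universal $F$-free graph, then there is a universal $B$-free graph.*

*Proof.* We may assume $F\ne B$, so $F$ has a cut vertex $c$. Let $U$ be a universal $F$-free graph, and put $m=|F|-1$.

*Distinct $m$-cliques of $U$ are disjoint.* Write $F=F_1\cup F_2$, where $F_1$ and $F_2$ share only $c$ and each has at most $m$ vertices. Suppose that distinct $m$-cliques $K,K'$ share a vertex $v$. List the vertices of $(K\cup K')\setminus\{v\}$, with those of $K\setminus K'$ first and those of $K'\setminus K$ last.

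The list has at least $m=(|F_1|-1)+(|F_2|-1)$ entries. So its first $|F_1|-1$ entries, which lie in $K$, are disjoint from its last $|F_2|-1$ entries, which lie in $K'$. Map $F_1-c$ onto the former, $F_2-c$ onto the latter, and $c$ to $v$. This embeds $F$ in $U$, a contradiction.

Now let $U'$ be the graph whose vertices are the vertices of the $m$-cliques of $U$, and whose edges are the edges of $U$ that join two different $m$-cliques.

*The graph $U'$ is $B$-free.* Suppose that $\varphi$ embeds $B$ in $U'$. For each $m$-clique $K$ that meets the image of $\varphi$, let $F_K$ be the union of the branches of $F$, relative to $B$, at the vertices $b$ with $\varphi(b)\in K$. By (b), the vertex sets of the graphs $F_K$ partition $V(F)$.

There are at least two parts, because $U'$ has no edge inside an $m$-clique. Hence $|F_K|\le |F|-1=|K|$ for each $K$. We can therefore extend $\varphi$ to an injection on $V(F)$ that sends each $F_K$ into $K$. Every edge of $F$ lies in $B$ or in some $F_K$, so this embeds $F$ in $U$, a contradiction.

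*The graph $U'$ is universal.* Let $H$ be $B$-free. Form $H^*$ by attaching one copy of $K_m$ at each vertex of $H$. By (a), every heavy subgraph of $H^*$ lies in one of the attached cliques. These cliques are pairwise disjoint, so a copy of $F$ would lie in just one of them. This is impossible, since $m<|F|$.

Hence $H^*$ is $F$-free and embeds in $U$. The attached cliques go to distinct $m$-cliques of $U$, so the embedding takes $H$ into $U'$. ∎

## 5. The Füredi–Komjáth theorem

**Lemma 3** (Füredi–Komjáth [3]). *If $B$ is finite, 2-connected and not complete, then there is no universal $B$-free graph.*

*Proof.* Put $n=|B|$, so $n\ge4$. Call a set of vertices *scattered* if any two of them are at distance at least $n$, with infinite distance allowed. We first observe:

> $(*)$ If $S$ is scattered in a $B$-free graph $G$, then adding to $G$ the edges of any $B$-free graph on $S$ gives a $B$-free graph.

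Indeed, a copy $B'$ of $B$ in the new graph uses a new edge, so it has at least two vertices in $S$. It also has a vertex outside $S$, since the graph induced on $S$ is $B$-free. By 2-connectivity, a component of $B'-S$ has, in $B'$, two distinct neighbours in $S$. These are joined through that component by a path in $G$ of length less than $n$, a contradiction.

*A graph with few embeddings.* Put $\Delta=3n^2$. Start with a set $I$ of $2n\Delta^n$ isolated vertices, and repeat the following step forever:

> Choose a scattered set of $n-2$ vertices, each of degree at most $2n^2$. Add one new vertex, and make these $n-1$ vertices into a clique.

Each step keeps all degrees at most $\Delta$. It also keeps the graph $B$-free, by $(*)$ applied after adding the new vertex as an isolated vertex.

The step is always possible. Each step adds one vertex and fewer than $n^2/2$ edges, so the average degree stays below $n^2$. Thus at least half the vertices, and hence at least $n\Delta^n$ of them, have degree at most $2n^2$. At most $\Delta^n$ vertices lie at distance less than $n$ from any given vertex, so the scattered set can be chosen greedily.

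The union $G$ of all the stages is infinite and $B$-free, and has bounded degree.

Let $U$ be any countable $B$-free graph. Two embeddings of $G$ in $U$ that agree on $I$ are equal. Otherwise, the first added vertex on which they differ would give an $(n-2)$-clique of $U$ with two distinct common neighbours. Then $U$ would contain $K_n$ minus an edge, which contains $B$ because $B$ is not complete. Since $I$ is finite, there are at most countably many embeddings of $G$ in $U$. List them as $f_j$ for $j\in J\subseteq\mathbb N$.

*Diagonalisation.* Since $G$ is infinite and has bounded degree, it has an infinite scattered set $S$. Choose pairwise disjoint $n$-element sets $S_j\subseteq S$ for $j\in J$. As $U$ is $B$-free, $f_j(S_j)$ is not a clique. Pick distinct $x_j,y_j\in S_j$ whose images under $f_j$ are not adjacent.

Let $G'$ be $G$ together with all the edges $x_jy_j$. These edges form a matching on $S$, so $G'$ is $B$-free by $(*)$. An embedding of $G'$ in $U$ would equal some $f_j$, but $f_j$ does not preserve the edge $x_jy_j$. So $U$ is not universal. ∎

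## 6. Proof of the Theorem

Suppose that there is a universal $C$-free graph, and let $B$ be a block of $C$. If $|B|\le2$, then $B$ is complete. Otherwise $B$ is 2-connected. Lemmas 1 and 2 then give a universal $B$-free graph, and by Lemma 3, $B$ is complete. ∎
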